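\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hs}{H^s_{\rm per}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Stability of periodic waves in the nonlocal derivative NLS equation]{A sharp stability criterion for periodic waves \\ in the nonlocal derivative NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

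\begin{abstract}
We determine which periodic waves of the nonlocal derivative NLS (nonlinear Schr\"{o}dinger) equation are stable under periodic perturbations. The perturbations may have any period shared by the wave and need not belong to the Hardy space. We prove that a regular multi-periodic wave is orbitally stable in $H^s$, $s > \frac12$, if and only if its Lax operator has only simple eigenvalues. For the defocusing equation, this condition always holds. For the focusing equation, it is an explicit arithmetic condition. In particular, the unit background is stable exactly when the period is not a multiple of $2\pi$, and every traveling periodic wave on the zero background is unstable. Whenever the condition fails for a traveling periodic wave, we construct perturbations of size $\eps$ which blow up at a time of order $1/\eps$. We also prove that the traveling periodic waves are spectrally stable on the real line for both signs of the nonlinearity.
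\end{abstract}

\maketitle

\section{Introduction}
\label{sec-1}

The nonlocal derivative NLS (nonlinear Schr\"{o}dinger) equation
\begin{equation}
\label{NDNLS}
i u_t = u_{xx} + \sigma u (i + H)(|u|^2)_x, \qquad u(x,t) \in \mathbb{C},
\end{equation}
where $H(e^{i\xi x}) = i\, {\rm sgn}(\xi) e^{i \xi x}$ is the Hilbert transform, is an integrable model with two different origins. The defocusing version ($\sigma = +1$) governs envelopes of internal waves in a deep fluid \cite{P95,PG95}. The focusing version ($\sigma = -1$) is a continuum limit of the Calogero--Moser--Sutherland particle system \cite{Abanov,GL}. Both versions have traveling periodic and multi-periodic waves expressed by elementary functions \cite{B-23,MatsunoPLA,MatsunoSAMP}.

Chen and Pelinovsky \cite{CP} studied the stability of the background $u = 1$ and constructed breathers on three kinds of traveling periodic waves: defocusing waves, focusing waves on the nonzero background, and focusing waves on the zero background. They proved that $u = 1$ is nonlinearly stable under $T$-periodic perturbations in $H^1$ for all $T$ if $\sigma = +1$ and for $T < \pi$ if $\sigma = -1$. They left the focusing case with $T \geq \pi$ open. They also conjectured that the traveling periodic waves are linearly stable, and asked whether some exact solutions display a nonlinear instability of the focusing waves.

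Much of the rigorous theory of the periodic problem concerns chiral solutions, which contain no negative Fourier modes. In this class, Badreddine proved global well-posedness, with a mass restriction if $\sigma = -1$ \cite{B-22}, and described the traveling waves and finite-gap potentials \cite{B-23}. She recently constructed Birkhoff coordinates for $\sigma = +1$ \cite{B-26}, which imply that the invariant tori of the defocusing equation are stable in $L^2$ under chiral perturbations. For $\sigma = -1$, X. Chen and Lenzmann \cite{CL} constructed finite-gap solutions which blow up in finite time, and showed that plane waves with a suitable integer mass are limits of their initial data. After a Galilean transformation, their result says that $u = 1$ is unstable if $T \in 2\pi \N$. Outside the chiral class, local well-posedness in $H^s$, $s \geq \frac12$, was proven by Chapouto, Forlano, and Laurens \cite{CFL}.

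The purpose of this work is to give a necessary and sufficient condition for stability, with no restriction on the chirality of the perturbation or on the amplitude and period of the wave. The main results are Theorems \ref{th-stab}, \ref{th-spec}, \ref{th-unst}, \ref{th-blow}, and Corollary \ref{cor-main}. They can be summarized as follows.
\begin{itemize}
\item A regular multi-periodic wave is orbitally stable under $T$-periodic perturbations if and only if the Lax operator on the full space $L^2_{\rm per}(0,T)$ has only simple eigenvalues. All defocusing waves are stable. The focusing background $u = 1$ is stable for every $T \notin 2\pi \N$.
\item If a traveling periodic wave has a multiple Lax eigenvalue, then arbitrarily small analytic perturbations of it blow up in finite time. This applies to every wave on the zero background and to explicit resonant waves on the nonzero background.
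\item All traveling periodic waves of \cite{CP} are spectrally stable in $L^2(\R)$. Hence the conjecture of \cite{CP} is true in the spectral sense, even for the waves which blow up after a perturbation.
\end{itemize}
For a wave with no negative Fourier modes, the criterion involves the eigenfunctions $e^{i \lambda x}$ with $\lambda < 0$, which are invisible to the Lax operator on the Hardy space. The blow-up statement for the constant background is due to \cite{CL}, and we only recover it as the simplest case of our construction.

Several of our tools come from earlier work. We describe the waves by a linear system for a polynomial in the spectral parameter. This method and the accompanying residue identities go back to \cite{DK,DKMM}; see \cite{MatsunoJPSJ,MatsunoSAMP} for related treatments of (\ref{NDNLS}). The commutation relation between the Lax operator and the shift was exploited in \cite{GK} for the Benjamin--Ono (BO) equation and in \cite{B-22,B-23,B-26} for chiral solutions of (\ref{NDNLS}). The use of higher conserved quantities as Lyapunov functionals is classical \cite{MS}, and we refer to \cite{BKV,CGP,GK} for stability results for the BO equation. The new steps are the proof that a Lyapunov functional for (\ref{NDNLS}) is nondegenerate when the Lax spectrum is simple, and a splitting of multiple eigenvalues which produces the unstable solutions.

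Section \ref{sec-2} recalls the Lax pair and the conserved quantities. The waves and their Lax spectrum are described in Section \ref{sec-3}. Stability is proven in Section \ref{sec-4}, and instability and blow-up in Section \ref{sec-5}. Section \ref{sec-6} lists some remaining questions.

\section{Lax pair and conserved quantities}
\label{sec-2}

We fix a period $T > 0$ and write $\N = \{1,2,\dots\}$,
$$
\kappa = \frac{2\pi}{T}, \qquad z = e^{i \kappa x}, \qquad D = -i \partial_x, \qquad \langle g,h \rangle = \frac{1}{T} \int_0^T g \bar{h}\, dx, \qquad \|g\|^2 = \langle g,g \rangle.
$$
Let $\Pi$ and $\Pi_>$ be the projections to the Fourier modes $e^{i \xi x}$, $\xi \in \kappa \Z$, with $\xi \geq 0$ and $\xi > 0$, respectively. Then (\ref{NDNLS}) takes the form
\begin{equation}
\label{eq}
u_t = \cG_u u, \qquad \cG_u := i D^2 + 2 i \sigma\, u D \Pi \bar{u},
\end{equation}
where $u$ and $\bar u$ act by multiplication. The operator $\cG_u$ is skew-symmetric.

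We use the following result \cite[Theorem 1.1]{CFL}. For $s \geq \frac12$ and $u_0 \in \Hs$, equation (\ref{eq}) has a solution in $C([-t_0,t_0],\Hs)$, where $t_0 > 0$ depends only on $\|u_0\|_{H^s}$, and the solution depends continuously on $u_0$. It is unique in a class specified there, and unconditionally unique if $s > \frac{17}{20}$. By a solution we always mean this one. We take $s > \frac12$, so that $\Hs$ is an algebra embedded in $L^\infty$.

The Lax operator and its rank-one modification,
$$
\cL_u := D + \sigma u \Pi \bar{u}, \qquad \tilde{\cL}_u := D + \sigma u \Pi_> \bar{u} = \cL_u - \sigma \langle \cdot, u \rangle u,
$$
are self-adjoint in $L^2_{\rm per}$ with domain $H^1_{\rm per}$ and have compact resolvents. Since $z D z^{-1} = D - \kappa$ and $z \Pi z^{-1} = \Pi_>$, we have
\begin{equation}
\label{shift}
\tilde{\cL}_u = z (\cL_u + \kappa) z^{-1}.
\end{equation}
Let $\mu_u$ be the spectral measure of $\cL_u$ associated with the vector $u$. The next proposition is known in essence \cite{CFL,KLV}. We include the short proof.

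\begin{proposition}
\label{prop-cons}
Let $s > \frac12$. The norms $\| (1 + \cL_u^2)^{s/2} g \|$ and $\| g \|_{H^s}$ are equivalent, uniformly for $u$ in bounded subsets of $\Hs$. The measure $\mu_{u(t)}$ does not depend on $t$ for every solution of (\ref{eq}) in $\Hs$.
\end{proposition}

\begin{proof}
Let $l = \lceil s \rceil$. If $u$ is bounded in $L^\infty \cap H^{l-1}$, then $u \Pi \bar{u}$ is bounded on $H^j$ for $0 \leq j \leq l-1$. Hence $\|g\|_{H^{j+1}}$ is equivalent to $\| \cL_u g \|_{H^j} + \| g \|_{H^j}$, and the domain of $\cL_u^l$ is $H^l$ with an equivalent norm. Interpolation gives the first claim.

For smooth $u$, put $K = u \Pi \bar{u}$, $K_1 = u D \Pi \bar{u}$, and $h = D \Pi |u|^2$. The Leibniz rule and $D|u|^2 = h - \bar h$ give
$$
[D^2,K] + 2 [K_1,D] = (D^2 u) \Pi \bar{u} - u \Pi (D^2 \bar{u}), \qquad
[K_1,K] = u \Pi (h - \bar{h}) \Pi \bar{u} = u (h \Pi - \Pi \bar{h}) \bar{u}.
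$$
Therefore,
\begin{equation}
\label{Lax}
[\cG_u,\cL_u] = \sigma (X \Pi \bar{u} + u \Pi \bar{X}), \qquad X := \cG_u u.
\end{equation}
Along a smooth solution, this says that $\partial_t \cL_u = [\cG_u,\cL_u]$. Thus $g = (\cL_u - \zeta)^{-1} u$ satisfies $g_t = \cG_u g$ for $\zeta \notin \R$, so that $\langle g, u \rangle$, and hence $\mu_u$, is conserved.

By the first paragraph and induction on $l$, the moments of $\mu_u$ bound every $H^l$ norm of a smooth solution as long as it is bounded in $L^\infty$. Smooth data therefore give smooth solutions on the whole existence interval in $\Hs$. Since $\langle (\cL_u - \zeta)^{-1} u, u \rangle$ is continuous in $u \in \Hs$, the second claim follows by approximation.
\end{proof}

\section{Multi-periodic waves and their Lax spectrum}
\label{sec-3}

We construct the waves in Section \ref{sec-waves}, compute their Lax spectrum in Section \ref{sec-lax}, and identify the traveling waves of \cite{CP} in Section \ref{sec-trav}. The solutions themselves are not new, see \cite{B-23,MatsunoPLA,MatsunoSAMP}, but we need them in a form which allows the spectral bands to overlap.

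\subsection{Multi-periodic waves}
\label{sec-waves}

\begin{definition}
\label{def-data}
Spectral data of order $n \geq 0$ are distinct real numbers $a_0,\dots,a_n$ and $b_0,\dots,b_n$ such that
\begin{itemize}
\item the $a$-points and the $b$-points alternate on the real line, and the largest point is an $a$-point if $\sigma = +1$ and a $b$-point if $\sigma = -1$;
\item $b_0 \in \kappa \Z$ and $k_j := b_j - a_j \in \kappa \N$ for $1 \leq j \leq n$.
\end{itemize}
The intervals $[a_j,b_j]$ with $1 \leq j \leq n$ are called bands.
\end{definition}

Put $A(\zeta) = \prod_{j=0}^n (\zeta - a_j)$ and $B(\zeta) = \prod_{j=0}^n (\zeta - b_j)$. For a zero $\lambda$ of $AB$ and a polynomial $P$, we write
$$
w_\lambda := |(AB)'(\lambda)|, \qquad P[\lambda] := \frac{P(\lambda)}{\sqrt{w_\lambda}}, \qquad P^*(\zeta) := \overline{P(\bar\zeta)}.
$$
The alternation gives $(AB)'(a_j) = \sigma w_{a_j}$ and $(AB)'(b_j) = -\sigma w_{b_j}$. If $\deg P + \deg R \leq 2n+1$, the residue theorem for $PR^*/(AB)$ yields
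\begin{equation}
\label{res}
\sigma \sum_{j=0}^n \left( P[a_j] \overline{R[a_j]} - P[b_j] \overline{R[b_j]} \right) = \mbox{the coefficient of $\zeta^{2n+1}$ in $PR^*$}.
\end{equation}

Given phases $\theta = (\theta_0,\dots,\theta_n) \in (\R/2\pi\Z)^{n+1}$, we set
$$
E_0 = e^{i (b_0 x + b_0^2 t + \theta_0)}, \qquad E_j = e^{i (k_j x + (b_j^2 - a_j^2) t + \theta_j)}, \quad 1 \leq j \leq n,
$$
and look for a polynomial $M(\zeta) = U \zeta^n + M_1 \zeta^{n-1} + \dots + M_n$, with coefficients depending on $(x,t)$, such that
\begin{equation}
\label{sys}
M[b_0] = E_0, \qquad M[b_j] = E_j M[a_j], \quad 1 \leq j \leq n.
\end{equation}
The last $n$ equations are called the band conditions. The determinant of (\ref{sys}) is a polynomial in $z$ which does not vanish at $z = 0$. We denote it by $f$, normalized so that $f = 1$ at $z = 0$. A time $t$ is called \emph{regular} if $f \neq 0$ for all real $x$.

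\begin{proposition}
\label{prop-sol}
On every interval of regular times, $U$ is a real-analytic $T$-periodic solution of (\ref{NDNLS}). At a regular time, $f \neq 0$ for $|z| \leq 1$ and
\begin{equation}
\label{LM}
(\cL_U - \zeta) M(\zeta) = -A(\zeta) U, \qquad \sigma \langle M(\zeta), U \rangle = B(\zeta) - A(\zeta).
\end{equation}
If $\sigma = -1$ and regular times $t$ tend to a time which is not regular, then $\| U(\cdot,t) \|_{L^\infty} \to \infty$.
\end{proposition}

\begin{proof}
Let $P$ have degree at most $n$ and satisfy the band conditions. By (\ref{res}),
\begin{equation}
\label{flux}
|P[a_0]|^2 - |P[b_0]|^2 + \sum_{j=1}^n (1 - |E_j|^2) |P[a_j]|^2 = 0.
\end{equation}
If $|z| < 1$ and $P(b_0) = 0$, then $P$ vanishes at all $a$-points, so that $P = 0$. Thus $f \neq 0$ for $|z| < 1$. In the same way, $P(a_0) = 0$ implies $P = 0$ if $|z| > 1$. This includes $z = \infty$, where the band conditions read $P(a_j) = 0$. If $|z| = 1$, then $P(a_0) = 0$ and $P(b_0) = 0$ are equivalent.

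At a regular time, there are therefore unique monic polynomials $P^\pm$ of degree $n+1$ which satisfy the band conditions and
$$
P^+(b_0) = 0, \qquad P^-(a_0) = 0.
$$
The polynomial $P^+$ is holomorphic in $|z| \leq 1$ and equals $B$ at $z = 0$. The polynomial $P^-$ is holomorphic in $|z| \geq 1$ and equals $A$ at $z = \infty$. For real $x$, the difference $P^+ - P^-$ has degree at most $n$ and satisfies the band conditions, so it equals $-P^-[b_0] \bar{E}_0 M$. By (\ref{res}) for the pair $(P^-,M)$, we have $-\sigma P^-[b_0] \bar{E}_0 = \bar{U}$. Hence
\begin{equation}
\label{RH}
\sigma \bar{U} M = P^+ - P^-, \qquad \sigma \Pi (\bar{U} M) = P^+ - A.
\end{equation}
The mean value of the first identity is the second formula in (\ref{LM}).

In terms of $e^{-i \zeta x - i \zeta^2 t} M$, system (\ref{sys}) has coefficients independent of $(x,t)$. Applying $D$ and $i \partial_t + \partial_x^2$ to this function gives two polynomials of degree at most $n+1$ which satisfy the homogeneous conditions. They must be multiples of $P^+$, and the coefficients of $\zeta^{n+1}$ show that
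\begin{equation}
\label{aux}
(D - \zeta) M = -U P^+, \qquad i M_t + M_{xx} - 2 i \zeta M_x = -2 i U_x P^+.
\end{equation}
The first equation and (\ref{RH}) give the first formula in (\ref{LM}). Let $P_1$ be the coefficient of $\zeta^n$ in $P^+$. The coefficients of $\zeta^n$ in (\ref{aux}) and (\ref{RH}) yield
$$
M_1 = U P_1 - i U_x, \qquad i U_t + U_{xx} - 2 i M_{1,x} = -2 i U_x P_1, \qquad P_1 = \sigma \Pi |U|^2 - \sum_{j=0}^n a_j,
$$
where $M_1 = 0$ if $n = 0$. Thus $i U_t = U_{xx} + 2 i \sigma U \partial_x \Pi |U|^2$, which is (\ref{NDNLS}).

To prove the last claim, define the linear forms $\ell_0(P) = e^{-i b_0 x} P[b_0]$ and $\ell_j(P) = e^{-i b_j x} (P[b_j] - E_j P[a_j])$ for $1 \leq j \leq n$. They satisfy $D \ell_j(\zeta^l) = -\ell_j(\zeta^{l+1})$. The determinant $\tau = \det (\ell_j(\zeta^l))_{0 \leq j,l \leq n}$ is a constant multiple of $e^{-i x \sum b_j} f$, and Cramer's rule gives $P_1 = D\tau/\tau$. Hence
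$$
\sigma \Pi |U|^2 = \frac{Df}{f} + \sum_{j=0}^n (a_j - b_j).
$$
We write $f = \prod_{l=1}^d (1 - p_l z)$ with $d = (k_1 + \dots + k_n)/\kappa$ and $|p_l| < 1$. For $\sigma = -1$, we obtain
$$
|U|^2 = b_0 - a_0 + \kappa \sum_{l=1}^d \frac{1 - |p_l|^2}{|1 - p_l z|^2}.
$$
As $t$ tends to a time which is not regular, $\max_l |p_l| \to 1$, so that $\max_x |U|^2 \to \infty$.
\end{proof}

\begin{definition}
\label{def-reg}
The spectral data are regular if all times are regular for all $\theta$. In this case, $U$ is called a regular multi-periodic wave. We denote its value at $t = 0$ by $U_\theta$ and define its orbit as the compact invariant set
$$
\cT := \{ U_\theta : \; \theta \in (\R/2\pi \Z)^{n+1} \}.
$$
The wave is orbitally stable in $\Hs$ if solutions which start sufficiently close to $\cT$ exist for all times and remain in any prescribed neighborhood of $\cT$.
\end{definition}

\begin{proposition}
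\label{prop-reg}
The spectral data are regular in each of the following cases: $n \leq 1$; $\sigma = +1$; $\sigma = -1$, $a_0 < b_0$, and $(a_0,b_0)$ does not meet any band.
\end{proposition}

\begin{proof}
If $f = 0$ at a real $x$, then (\ref{flux}) provides $P \neq 0$ of degree at most $n$ with $P(a_0) = P(b_0) = 0$ and $|P[a_j]| = |P[b_j]|$. This is impossible if $n \leq 1$. In general, partial fractions give
\begin{equation}
\label{pf}
\frac{P P^*}{AB} = -\sigma \sum_{j=1}^n \frac{k_j |P[a_j]|^2}{(\zeta - a_j)(\zeta - b_j)}.
\end{equation}
The signs of the two sides are incompatible for large real $\zeta$ in the second case, and for $\zeta \in (a_0,b_0)$ in the third case.
\end{proof}

\subsection{Lax spectrum}
\label{sec-lax}

With the spectral data we associate the \emph{ladders}
\begin{gather*}
\Sigma_- = \{ b_0 - \kappa, b_0 - 2\kappa, \dots \}, \qquad \Sigma_+ = \{ a_0, a_0 + \kappa, \dots \}, \\
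\Sigma_j = \{ a_j, a_j + \kappa, \dots, b_j - \kappa \}, \qquad 1 \leq j \leq n.
\end{gather*}
The data and the wave are called \emph{resonant} if two ladders intersect.

\begin{proposition}
\label{prop-lax}
At a regular time, $A(\cL_U) U = 0$, and the multiplicity of $\lambda \in \R$ as an eigenvalue of $\cL_U$ is the number of ladders which contain $\lambda$. In particular, all eigenvalues are simple if and only if the data are not resonant. Data with $\sigma = +1$ are never resonant.
\end{proposition}

\begin{proof}
By (\ref{LM}), the space $\mathcal{C}$ spanned by the $n+1$ coefficients of $M$ is invariant under $\cL_U$ and $\tilde{\cL}_U$, and
$$
(\tilde{\cL}_U - \zeta) M(\zeta) = -B(\zeta) U.
$$
The functions $M(a_j)$ and $M(b_j)$ are nonzero because $B - A \neq 0$ at these points. Hence $\dim \mathcal{C} = n+1$, and the eigenvalues of $\cL_U$ and $\tilde{\cL}_U$ on $\mathcal{C}$ are the $a$-points and the $b$-points, respectively. Since $U \in \mathcal{C}$, we have $A(\cL_U) U = 0$, and the two operators coincide on $\mathcal{C}^\perp$. By (\ref{shift}), the multiplicity $\nu(\lambda)$ of $\lambda$ for $\cL_U$ satisfies
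$$
\nu(\lambda) - \nu(\lambda - \kappa) = \# \{ j : a_j = \lambda \} - \# \{ j : b_j = \lambda \}.
$$
The number of ladders which contain $\lambda$ satisfies the same recursion.

Since $M/E_0$ is holomorphic in $|z| \leq 1$, the function $U$ has no Fourier modes below $b_0$. Hence $\cL_U e^{i \lambda x} = \lambda e^{i \lambda x}$ for $\lambda \in \Sigma_-$, and $\cL_U$ is bounded below on the orthogonal complement of these functions. The two counts therefore agree for all sufficiently negative $\lambda$, and by the recursion they agree for all $\lambda$.

If $\sigma = +1$, the points are ordered as $b,a,\dots,b,a$. Proceeding from the left, the inequalities $a_j < b_j$ for $j \geq 1$ force $b_0$ to be the smallest point, each band to join two neighboring points, and $a_0$ to be the largest point. The ladders are then disjoint.
\end{proof}

\subsection{Traveling waves}
\label{sec-trav}

For $n \leq 1$, the orbit $\cT$ consists of the translations and phase rotations of a single profile, so that Definition \ref{def-reg} gives the usual notion of orbital stability. A shift of all spectral points is a Galilean transformation, which allows us to set $b_0 = 0$.

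\underline{If $n = 0$,} then $U = |a_0 - b_0|^{1/2} E_0$ is a plane wave. The background $u = 1$ corresponds to $b_0 = 0$ and $a_0 = \sigma$.

\underline{If $n = 1$ and $b_0 = 0$,} then (\ref{sys}) gives a wave with the speed $c_1 = -(a_1 + b_1)$:
\begin{equation}
\label{tw}
U = e^{i \theta_0} |a_0 a_1 b_1|^{1/2} \, \frac{C_1 E_1 - 1}{b_1 - a_1 C_1 E_1}, \qquad C_1 = \left| \frac{b_1 (b_1 - a_0)}{a_1 (a_1 - a_0)} \right|^{1/2}.
\end{equation}
The waves on the nonzero background in \cite[Proposition 1]{CP} are obtained for
\begin{equation}
\label{dict}
a_0 = \sigma, \qquad b_0 = 0, \qquad a_1 = -\frac{c_1 + k_1}{2}, \qquad b_1 = -\frac{c_1 - k_1}{2}.
\end{equation}
In the notation used there, $e^{-\psi_1} = C_1$ and $e^{-\phi_1} = a_1 C_1/b_1$. The speed satisfies $k_1 - 2 < c_1 < -k_1$ if $\sigma = +1$, and either $c_1 > k_1 + 2$ or $c_1 < -k_1$ if $\sigma = -1$. Formula (\ref{tw}) also covers the focusing waves with $a_1 < b_0 < a_0 < b_1$.

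\underline{The waves on the zero background} in \cite[Proposition 3]{CP} exist for $\sigma = -1$. Up to translations and phase rotations, they are given by
\begin{equation}
\label{zero}
U = \frac{\sqrt{k (1 - r^2)} \, E}{1 - r E}, \qquad E = e^{i (k x + k^2 t)}, \qquad k \in \kappa \N, \quad r \in (0,1).
\end{equation}
They are the limits of (\ref{tw}) with $k_1 = k$, $a_0 = -\delta$, and $a_1 = \delta r^2/(1-r^2)$ as $\delta \to 0^+$. Since $\Pi |U|^2 = k/(1 - rE)$, we have $\cL_U U = 0$ and $\|U\|^2 = k$. Thus (\ref{LM}) holds with $M = U$, $A = \zeta$, and $B = \zeta - k$. The proof of Proposition \ref{prop-lax} applies with $a_0 = 0$ and $b_0 = k$, and shows that $0$ is a double eigenvalue for every admissible period $T$.

\section{Stability of periodic waves}
\label{sec-4}

\subsection{Nonlinear stability of non-resonant waves}

Given regular spectral data and $s > \frac12$, we define
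\begin{gather*}
F(u) := A(\cL_u) (\cL_u - i)^{-n-1} u, \\
\Lambda(u) := \| (1 + \cL_u^2)^{s/2} F(u) \|^2 = \int_\R (1 + \lambda^2)^{s-n-1} A(\lambda)^2 \, d\mu_u(\lambda).
\end{gather*}
By Propositions \ref{prop-cons} and \ref{prop-lax}, the functional $\Lambda$ is conserved, it is comparable to $\| F(u) \|^2_{H^s}$ on bounded sets, and it vanishes on $\cT$.

We regard $\Hs$ as a real Hilbert space. The operator $\cL_u - i : H^{s+1}_{\rm per} \to \Hs$ depends polynomially on $u \in \Hs$. It is invertible, since it is an injective compact perturbation of $D - i$. The difference $F(u) - u$ is a linear combination of $(\cL_u - i)^{-l} u$ with $1 \leq l \leq n+1$, so it is a smooth map from $\Hs$ to $H^{s+1}_{\rm per}$. In particular, the derivative $dF(u)$ is a compact perturbation of the identity. The key step is to find its kernel.

\begin{proposition}
\label{prop-ker}
If the data are regular and not resonant, then the kernel of $dF(U_\theta)$ is the real span of $\partial_{\theta_0} U_\theta, \dots, \partial_{\theta_n} U_\theta$.
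\end{proposition}

\begin{proof}
These functions belong to the kernel because $F = 0$ on $\cT$. Conversely, let $dF(U_\theta) v = 0$. Since $dF(U_\theta) - I$ gains one derivative for every $s$, the function $v$ is smooth. Put $u_\eps = U_\theta + \eps v$, and let $\cL_\eps$ and $\tilde{\cL}_\eps$ be the corresponding operators. All quantities below are smooth in $x$ and $\eps$, and $g \equiv h$ means that $g - h$ and its $\eps$-derivative vanish at $\eps = 0$. We have $A(\cL_\eps) u_\eps \equiv 0$. Define the following polynomials in $\zeta$:
$$
M_\eps(\zeta) := \frac{A(\cL_\eps) - A(\zeta)}{\cL_\eps - \zeta} \, u_\eps, \qquad B_\eps(\zeta) := A(\zeta) + \sigma \langle M_\eps(\zeta), u_\eps \rangle.
$$
The leading coefficient of $M_\eps$ is $u_\eps$, and $B_\eps$ is real and monic. By (\ref{LM}), they reduce to $M$ and $B$ at $\eps = 0$. Moreover,
\begin{equation}
\label{quasi}
(\cL_\eps - \zeta) M_\eps \equiv -A(\zeta) u_\eps, \qquad (\tilde{\cL}_\eps - \zeta) M_\eps \equiv -B_\eps(\zeta) u_\eps.
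\end{equation}
Let $\beta_j = \beta_j(\eps)$ be the real zero of $B_\eps$ near $b_j$, and put $g_j = M_\eps(\beta_j)$. We will show that $M_\eps$ solves (\ref{sys}) to first order in $\eps$.

\underline{Step 1: Quasimodes.} We call $\varphi_\eps$ a quasimode at a real $\lambda_\eps$ if $(\cL_\eps - \lambda_\eps) \varphi_\eps \equiv 0$. By (\ref{shift}) and (\ref{quasi}), $M_\eps(a_j)$ is a quasimode at $a_j$ and $z^{-1} g_j$ is a quasimode at $\beta_j - \kappa$. Quasimodes have two properties.

(i) If $A(\lambda_0) \neq 0$, then $\langle \varphi_\eps, u_\eps \rangle \equiv 0$ and $z^{-1} \varphi_\eps$ is a quasimode at $\lambda_\eps - \kappa$. Indeed,
$$
A(\lambda_\eps) \langle \varphi_\eps, u_\eps \rangle \equiv \langle \varphi_\eps, A(\cL_\eps) u_\eps \rangle \equiv 0.
$$
Hence $(\tilde{\cL}_\eps - \lambda_\eps) \varphi_\eps \equiv 0$, and (\ref{shift}) applies.

(ii) Suppose that $\lambda_0$ is a simple eigenvalue of $\cL_0$, that $\psi_\eps$ is a quasimode at the constant $\lambda_0$, and that $\varphi_0 = C \psi_0 \neq 0$. Then $\lambda_\eps \equiv \lambda_0$ and $\varphi_\eps \equiv (C + \eps C') \psi_\eps$ for some $C' \in \mathbb{C}$. Indeed, self-adjointness gives $(\lambda_\eps - \lambda_0) \langle \varphi_\eps, \psi_\eps \rangle \equiv 0$. It follows that the $\eps$-derivative of $\varphi_\eps - C \psi_\eps$ at $\eps = 0$ belongs to the kernel of $\cL_0 - \lambda_0$.

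\underline{Step 2: The bands.} Each zero of $A$ is the lowest point of its own ladder, and the ladders are disjoint. For $j \geq 1$, the only zero of $A$ in $\Sigma_j$ is therefore $a_j$. Repeated use of (i) shows that $e^{-i k_j x} g_j$ is a quasimode at $\beta_j - k_j$. Since $a_j$ is a simple eigenvalue, (ii) gives
\begin{equation}
\label{step2}
\beta_j \equiv b_j, \qquad M_\eps(b_j) \equiv \gamma_j(\eps) e^{i k_j x} M_\eps(a_j), \qquad 1 \leq j \leq n,
\end{equation}
with some nonzero constants $\gamma_j(\eps)$.

\underline{Step 3: The ladder $\Sigma_-$.} This ladder contains no zeros of $A$, so (i) can be used indefinitely. It gives $\langle z^{-l} g_0, u_\eps \rangle \equiv 0$ for all $l \geq 1$, that is, $\Pi_> (\bar{u}_\eps g_0) \equiv 0$. The second relation in (\ref{quasi}) then becomes $(D - \beta_0) g_0 \equiv 0$. Applying (ii) to the operator $D$ in place of $\cL_\eps$, we obtain
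\begin{equation}
\label{step3}
\beta_0 \equiv b_0, \qquad M_\eps(b_0) \equiv \gamma_0(\eps) e^{i b_0 x}.
\end{equation}

\underline{Step 4: The moduli of $\gamma_j$.} We now know that $B_\eps \equiv B$. We differentiate the two relations (\ref{quasi}) in $\zeta$ at $a_j$ and $b_j$, and take the inner products with $M_\eps(a_j)$ and $M_\eps(b_j)$, respectively. This yields
$$
\| M_\eps(a_j) \|^2 \equiv \sigma A'(a_j) B(a_j) = w_{a_j}, \qquad \| M_\eps(b_j) \|^2 \equiv -\sigma A(b_j) B'(b_j) = w_{b_j}.
$$
Hence $|\gamma_0|^2 \equiv w_{b_0}$ and $|\gamma_j|^2 \equiv w_{b_j}/w_{a_j}$ for $j \geq 1$. By (\ref{step2}) and (\ref{step3}), $M_\eps$ solves (\ref{sys}) at $t = 0$ with the phases $\theta_j(\eps) = \arg \gamma_j(\eps)$, up to an error $\cO(\eps^2)$. Since the system is invertible for real $x$, we conclude that $u_\eps \equiv U_{\theta(\eps)}$. Thus $v = \sum_j \theta_j'(0) \partial_{\theta_j} U_\theta$.
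\end{proof}

The following theorem gives the nonlinear stability for both signs of $\sigma$.

\begin{theorem}
\label{th-stab}
Let the spectral data be regular and not resonant, and let $s > \frac12$. There exist $\delta, C > 0$ such that, for every $u_0 \in \Hs$ with $\dist_{H^s}(u_0,\cT) \leq \delta$, the solution of (\ref{NDNLS}) with $u|_{t=0} = u_0$ is global and satisfies
\begin{equation}
\label{bound}
\dist_{H^s}(u(\cdot,t),\cT) \leq C \dist_{H^s}(u_0,\cT), \qquad t \in \R.
\end{equation}
\end{theorem}

\begin{proof}
There is $c > 0$ such that $\| dF(U_\theta) v \|_{H^s} \geq c \| v \|_{H^s}$ for all $\theta$ and all $v$ orthogonal in $\Hs$ to $\partial_{\theta_0} U_\theta, \dots, \partial_{\theta_n} U_\theta$. Otherwise, we find phases $\theta^{(l)} \to \theta$ and unit vectors $v_l$, which satisfy the orthogonality conditions at $\theta^{(l)}$, such that $dF(U_\theta) v_l \to 0$. Since $dF(U_\theta) - I$ is compact, a subsequence converges to a unit vector in the kernel which is orthogonal to all $\partial_{\theta_j} U_\theta$. This contradicts Proposition \ref{prop-ker}.

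For $u$ near $\cT$, let $U_\theta$ be a nearest point of $\cT$. Then $v = u - U_\theta$ satisfies the orthogonality conditions, and $F(u) = dF(U_\theta) v + \cO(\|v\|^2_{H^s})$. Hence there are $\delta_0, C_0 > 0$ such that
$$
C_0^{-1} \dist_{H^s}(u,\cT)^2 \leq \Lambda(u) \leq C_0 \dist_{H^s}(u,\cT)^2 \qquad \mbox{if } \dist_{H^s}(u,\cT) \leq \delta_0.
$$
If $C_0 \delta < \delta_0$, the conservation of $\Lambda$ and continuity in time give (\ref{bound}) with $C = C_0$ on the existence interval. The local existence time depends only on the $H^s$ norm, so the solution is global.
\end{proof}

\begin{remark}
For the background $u = 1$ and $s = 1$, the functional is
$$
\Lambda(u) = \| Du + \sigma u (\Pi |u|^2 - 1) \|^2.
$$
Its quadratic part at $u = 1 + v$ is
$$
4 ({\rm Re}\, \hat{v}_0)^2 + \sum_{\xi \in \kappa \N} \left( | (\xi + \sigma) \hat{v}_\xi + \sigma \overline{\hat{v}_{-\xi}} |^2 + \xi^2 |\hat{v}_{-\xi}|^2 \right).
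$$
This form is coercive modulo the phase rotation unless $\sigma = -1$ and $1 \in \kappa \N$. For comparison, the quadratic form used in \cite{CP} is indefinite if $\sigma = -1$ and $T > \pi$.
\end{remark}

\subsection{Spectral stability on the real line}

Let $U = U(x - ct)$ be one of the waves (\ref{tw}) or (\ref{zero}), with the wave number $k$. In the frame moving with the speed $c$, the linearized equation is
\begin{equation}
\label{lin}
v_t = c v_x + i D^2 v + 2 i \sigma v D \Pi |U|^2 + 2 i \sigma U D \Pi (\bar{U} v + U \bar{v}).
\end{equation}
Here $D\Pi$ is the Fourier multiplier with the symbol $\max(\xi,0)$, which does not refer to any period. Together with its complex conjugate, (\ref{lin}) defines a complex-linear operator $\cJ$ acting on the pair $(v,\bar{v})$, with domain $H^2 \times H^2$.

\begin{theorem}
\label{th-spec}
For every wave (\ref{tw}) or (\ref{zero}), resonant or not, the spectrum of $\cJ$ in $L^2(\R) \times L^2(\R)$ lies on the imaginary axis. The same holds in $L^2_{\rm per}(0,T) \times L^2_{\rm per}(0,T)$ for every period $T$ of the wave.
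\end{theorem}

\begin{proof}
We first consider a wave (\ref{tw}) which is not resonant for the period $T$. A $T$-periodic eigenfunction of $\cJ$ with an eigenvalue off the imaginary axis is smooth. It yields a nonzero solution $v$ of (\ref{lin}) which decays as $t \to +\infty$ or as $t \to -\infty$. By (\ref{Lax}), the identity $dF(u) [\cG_u u] = \cG_u F(u)$ holds for all smooth $u$. We differentiate it at $u = U$ in the direction $v$ and use $F(U) = 0$. In the original frame, this shows that $h = dF(U) v$ satisfies $h_t = \cG_U h$. Hence $\| h \|$ is constant, and the decay of $v$ implies that $h = 0$. By Proposition \ref{prop-ker}, $v$ belongs to the real span of $iU$ and $U_x$ at each time. These two functions are stationary solutions of (\ref{lin}), so $v_t = 0$ in the moving frame. This is a contradiction.

For a general wave, consider the Bloch operators $\cJ_\omega = e^{-i \omega x} \cJ e^{i \omega x}$, $\omega \in [0,k]$, on $(2\pi/k)$-periodic functions. They are first-order perturbations of ${\rm diag}(iD^2,-iD^2)$ and have compact resolvents. As operators from $H^2$ to $L^2$, they depend continuously on $\omega$, $c$, and the smooth profile $U$. An eigenvalue of $\cJ_\omega$ off the imaginary axis would therefore persist under small changes of these parameters \cite[Chapter IV]{Kato}. In particular, we could assume that the wave has the form (\ref{tw}), since (\ref{zero}) is a limit of such waves. We could also assume that $\omega \in \kappa \Z$, where $\kappa = k/l$ for some $l \in \N$. Finally, we could move $a_0$ and $a_1$ slightly, keeping $k$ fixed, so that $0$, $a_0$, $a_1$ are pairwise incongruent modulo $\kappa$. The resulting wave is not resonant for $T = 2\pi/\kappa$, and it has a $T$-periodic eigenfunction of the kind excluded above.

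Thus all operators $\cJ_\omega$ have purely imaginary spectrum. At each point off the imaginary axis, their resolvents are continuous in $\omega \in [0,k]$ and hence uniformly bounded. The Bloch decomposition gives both claims.
\end{proof}

\section{Instability of resonant waves}
\label{sec-5}

Throughout this section, $\sigma = -1$ and the spectral data are regular and resonant. In Section \ref{sec-split}, we replace the common part of two ladders by two bands whose positions differ by $2\eps$. The relative phase of these bands drifts slowly. The drift takes the solution away from the orbit in Section \ref{sec-orb}, and to a singularity in Section \ref{sec-blow}.

\subsection{Splitting of two ladders}
\label{sec-split}

We denote a ladder by its ends, so that $\Sigma_j = [a_j,b_j)$, $\Sigma_- = [-\infty,b_0)$, and $\Sigma_+ = [a_0,+\infty)$. At a fixed time, we absorb the dependence on $t$ into the phases. For a polynomial $m$ of degree at most $n$, we put
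$$
\eta_\lambda := e^{-i \lambda x} m[\lambda], \qquad \eta_{-\infty} := 1.
$$
System (\ref{sys}) for $m$ then consists of one equation $\eta_b = e^{i \theta} \eta_a$ for each ladder $[a,b)$ with $b < \infty$, each with its own phase $\theta$.

We choose two intersecting ladders. Let $a' < \alpha$ be their left ends and $\beta < b'$ their right ends. The finite numbers among these four are congruent modulo $\kappa$, and $k := \beta - \alpha \in \kappa \N$. There are two possibilities, and we assign an angle $\vartheta_0$ to each:
\begin{itemize}
\item the ladders are $[\alpha,\beta)$ and $[a',b')$, and $\vartheta_0 := 0$;
\item the ladders are $[a',\beta)$ and $[\alpha,b')$, and $\vartheta_0 := \frac{\pi}{2}$.
\end{itemize}
For small $\eps > 0$, the \emph{split data} are obtained by replacing these two ladders with the four ladders
\begin{equation}
\label{split}
[a',\alpha), \qquad [\alpha + \eps, \beta + \eps), \qquad [\alpha - \eps, \beta - \eps), \qquad [\beta,b').
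\end{equation}
The $a$-point $\alpha$ becomes a triple of the type $a,b,a$, and the $b$-point $\beta$ becomes a triple of the type $b,a,b$. Hence we obtain spectral data of order $n+2$, whose special points we denote by $a_0^\eps$ and $b_0^\eps$. For later use, we also allow all bands of the split data to be shifted by a common amount $\cO(\eps^2)$, and $a_0^\eps$ to be moved by $\cO(\eps^2)$.

Let $M^\eps$ and $U^\eps$ be the solution of (\ref{sys}) for the split data. We denote the phases of the ladders (\ref{split}) by $\theta'$, $\gamma + \vartheta$, $\gamma - \vartheta$, and $\theta''$, where $\theta''$ is absent if $b' = \infty$. The formula for $E_j$ shows that
\begin{equation}
\label{drift}
\vartheta(t) = \vartheta(0) + 2 k \eps t.
\end{equation}

The \emph{limiting system} for a polynomial $m$ of degree at most $n$ consists of the equations $\eta_b = e^{i\theta} \eta_a$ for the unchanged ladders and of
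\begin{equation}
\label{limit}
\left\{ \begin{array}{l}
\eta_\beta = e^{i \gamma} \left( i e^{i \theta'} \eta_{a'} \sin \vartheta - \eta_\alpha \cos \vartheta \right), \\[1mm]
\eta_{b'} = e^{i (\gamma + \theta'')} \left( e^{i \theta'} \eta_{a'} \cos \vartheta - i \eta_\alpha \sin \vartheta \right),
\end{array} \right.
\end{equation}
where the second equation is omitted if $b' = \infty$. We denote the coefficient of $\zeta^n$ in its solution by $V$. For $\vartheta = \vartheta_0$, the limiting system is (\ref{sys}) for the original data with some phases, so that $V \in \cT$. By regularity and compactness, it remains uniquely solvable for $\vartheta$ near $\vartheta_0$, for all real $x$ and all values of the other phases.

\begin{proposition}
\label{prop-split}
Let $I$ be a compact interval such that the limiting system is uniquely solvable for $\vartheta \in I$, all real $x$, and all values of the other phases. If $\eps$ is small, then every time with $\vartheta \in I$ is regular for the split data, and
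$$
\| U^\eps - V \|_{H^s} \leq C_s \eps
$$
for every $s$, uniformly in the phases. Here $V$ is computed with the current phases, those of the unchanged ladders being shifted by $0$ or $\pi$. Moreover, $(\cL_V - \zeta) m = -A(\zeta) V$.
\end{proposition}

\begin{proof}
Put $Q(\zeta) = (\zeta - \alpha)(\zeta - \beta)$ and change the unknown by
$$
M^\eps = Q m + \eps \ell, \qquad \deg m \leq n, \quad \deg \ell \leq 1.
$$
Then $U^\eps$ is the coefficient of $\zeta^n$ in $m$. Up to relative errors $\cO(\eps)$, the weights of the split data are
$$
w^\eps_\lambda = \eps^2 k^2 w_\lambda, \qquad w^\eps_{\lambda \pm \eps} = 2 \eps^2 k^2 w_\lambda \qquad \mbox{for } \lambda \in \{\alpha,\beta\},
$$
and $w^\eps_\lambda = Q(\lambda)^2 w_\lambda$ at the other points. Put $y = \ell[\alpha]/k$ and $y' = \ell[\beta]/k$. Up to errors $\cO(\eps)$ in their coefficients, the normalized values of $M^\eps$ are the following linear forms in $(m,y,y')$:
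$$
M^\eps[\alpha] = y, \quad M^\eps[\alpha \pm \eps] = \frac{y \mp m[\alpha]}{\sqrt{2}}, \quad
M^\eps[\beta] = y', \quad M^\eps[\beta \pm \eps] = \frac{y' \pm m[\beta]}{\sqrt{2}},
$$
and $M^\eps[\lambda] = {\rm sgn}(Q(\lambda))\, m[\lambda]$ at the other points. With $Y = e^{-i \alpha x} y$ and $Y' = e^{-i \beta x} y'$, the equations for the ladders (\ref{split}) therefore converge to
$$
Y = e^{i \theta'} \eta_{a'}, \qquad Y' \pm \eta_\beta = e^{i (\gamma \pm \vartheta)} (Y \mp \eta_\alpha), \qquad \eta_{b'} = e^{i \theta''} Y'.
$$
Eliminating $Y$ and $Y'$ gives (\ref{limit}). The equations for the other ladders converge to the original ones up to signs.

The coefficients of the systems for $(m,y,y')$ are trigonometric polynomials in $x$ of a fixed degree, and they converge at the rate $\cO(\eps)$ uniformly in the phases. The limit is uniformly invertible, so the first two claims follow. Finally, $M^\eps \to Qm$, and the polynomial $A$ of the split data tends to $QA$. Passing to the limit in (\ref{LM}) gives the last claim.
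\end{proof}

\subsection{Orbital instability}
\label{sec-orb}

The following theorem is the converse of Theorem \ref{th-stab}.

\begin{theorem}
\label{th-unst}
Let the spectral data be regular and resonant. There exist $\delta, t_1 > 0$ and, for all small $\eps > 0$, real-analytic $T$-periodic solutions $U^\eps$ of (\ref{NDNLS}) on $[0,t_1/\eps]$ such that
$$
\dist_{H^s}(U^\eps(\cdot,0),\cT) \leq C_s \eps \quad \mbox{for every } s, \qquad \dist_{L^2}(U^\eps(\cdot,t_1/\eps),\cT) \geq \delta.
$$
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop-split} with $I = [\vartheta_0,\vartheta_1]$, where $\vartheta_1 - \vartheta_0 \in (0,\frac{\pi}{2})$ is small. Take $\vartheta(0) = \vartheta_0$ and $t_1 = (\vartheta_1 - \vartheta_0)/(2k)$. By (\ref{drift}), the solution $U^\eps$ exists on $[0,t_1/\eps]$ and starts at a distance $\cO(\eps)$ from $\cT$. It ends at a distance $\cO(\eps)$ from the compact set of functions $V$ with $\vartheta = \vartheta_1$. It remains to show that none of these functions belongs to $\cT$.

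Suppose that $V = U_\theta$. Then $m = M$, since both polynomials equal $-A(\zeta)(\cL_V - \zeta)^{-1} V$ for $\zeta \notin \R$. By (\ref{sys}), $\eta_\beta$ is a constant multiple of either $\eta_\alpha$ or $\eta_{a'}$. In the first equation of (\ref{limit}), both functions appear with nonzero coefficients. Hence $\eta_\alpha$ and $\eta_{a'}$ are linearly dependent.

On the other hand, $M/E_0$ is holomorphic in $|z| \leq 1$, and at $z = 0$ it is a nonzero multiple of $\prod_{j=1}^n (\zeta - b_j)$. For each $a$-point $a$, the lowest frequency of $\eta_a$ is therefore exactly $b_0 - a \neq 0$, whereas $\eta_{-\infty} = 1$. Thus $\eta_\alpha$ and $\eta_{a'}$ have different lowest frequencies, which is a contradiction.
\end{proof}

\subsection{Blow-up near traveling waves}
\label{sec-blow}

For traveling waves, the splitting can be adjusted so that the drift ends in a singularity.

\begin{theorem}
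\label{th-blow}
Let $\sigma = -1$, and let $U$ be either a resonant wave with $n \leq 1$ or a wave (\ref{zero}) of period $T$. For all small $\eps > 0$, there is a real-analytic $T$-periodic solution $u^\eps$ of (\ref{NDNLS}) on an interval $[0,t_\eps)$ such that
$$
\| u^\eps(\cdot,0) - U(\cdot,0) \|_{H^s} \leq C_s \eps \quad \mbox{for every } s, \qquad \frac{1}{C \eps} \leq t_\eps \leq \frac{C}{\eps},
$$
and $\| u^\eps(\cdot,t) \|_{L^\infty} \to \infty$ as $t \to t_\eps$.
\end{theorem}

\begin{proof}
We first treat the resonant waves with $n \leq 1$. The aim is to satisfy (\ref{pf}) by moving $a_0^\eps$ and $b_0^\eps$ by $\cO(\eps^2)$. Put $Q_\pm(\zeta) = Q(\zeta \mp \eps)$, so that
$$
Q_+ + Q_- = 2 (Q + \eps^2), \qquad Q_+ Q_- = \left( (\zeta - \alpha)^2 - \eps^2 \right) \left( (\zeta - \beta)^2 - \eps^2 \right).
$$
If $n = 1$, the split data have a third band. Let $Q_3$ be the monic quadratic polynomial which vanishes at its ends. With a constant $\rho > 0$ to be chosen, define
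$$
G = \frac{1}{2 Q_+} + \frac{1}{2 Q_-} + \frac{\rho}{Q_3} = \frac{N_\eps}{Q_+ Q_- Q_3}, \qquad N_\eps = (Q + \eps^2) Q_3 + \rho Q_+ Q_-.
$$
If $n = 0$, we use the same formulas with $\rho = 0$ and $Q_3 = 1$. We claim that
\begin{equation}
\label{factor}
N_\eps = (1 + \rho) (\zeta - \tilde{a}) (\zeta - \tilde{b})\, q q^*,
\end{equation}
where $q$ is monic of degree $n$, and $\tilde{a} = a_0^\eps + \cO(\eps^2)$ and $\tilde{b} = b_0^\eps + \cO(\eps^2)$ are real. Since $N_\eps$ is a real polynomial and $N_\eps = Q(Q_3 + \rho Q) + \cO(\eps^2)$, simple real zeros of $N_0$ remain real and move by $\cO(\eps^2)$. There are four cases.

\underline{If $n = 0$,} then $b_0^\eps = \alpha$, $a_0^\eps = \beta$, and $N_\eps = Q + \eps^2$, which gives (\ref{factor}).

\underline{If $n = 1$ and the chosen ladders are $\Sigma_-$ and $\Sigma_+$,} then $b_0^\eps = \alpha$ and $a_0^\eps = \beta$. The third band is $[a_1,b_1]$, which is disjoint from $[\alpha,\beta] = [a_0,b_0]$ by the alternation. Take $\rho = k_1/k$. On the real line, we have $Q/k \geq \max(\alpha - \zeta, \zeta - \beta)$ and $Q_3/k_1 \geq \max(a_1 - \zeta, \zeta - b_1)$. Hence
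$$
Q_3 + \rho Q \geq k_1 \max (a_1 - \beta, \alpha - b_1) > 0.
$$
Thus $N_\eps$ has real zeros near $\alpha$ and $\beta$, and a pair of complex conjugate zeros.

\underline{If $n = 1$ and the chosen ladders are $\Sigma_-$ and $\Sigma_1$,} then $b_0^\eps = \alpha$ and $a_0^\eps = a_0$. The third band is $[\beta,b']$, and $\beta < a_0 < b'$ by the alternation. With $\rho = (b' - a_0)/(a_0 - \alpha)$, we obtain
$$
N_0 = (1 + \rho)(\zeta - \alpha)(\zeta - a_0)(\zeta - \beta)^2.
$$
For small real $h$ and small $\eps > 0$,
$$
N_\eps(\beta + h) = -(1 + \rho) k (a_0 - \beta) h^2 - \rho k^2 \eps^2 + \cO(|h|^3 + \eps^2 |h| + \eps^4) < 0.
$$
The double zero at $\beta$ therefore splits into a complex conjugate pair.

\underline{If $n = 1$ and the chosen ladders are $\Sigma_1$ and $\Sigma_+$,} then $a_0^\eps = \beta$ and $b_0^\eps = b_0$. The third band is $[a',\alpha]$, and $a' < b_0 < \alpha$. This is the previous case reflected by $\zeta \mapsto -\zeta$. With $\rho = (b_0 - a')/(\beta - b_0)$, we obtain $N_0 = (1+\rho)(\zeta - \beta)(\zeta - b_0)(\zeta - \alpha)^2$, and the double zero at $\alpha$ splits into a complex conjugate pair. This completes the proof of (\ref{factor}).

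We now replace $a_0^\eps$ and $b_0^\eps$ with $\tilde{a}$ and $\tilde{b}$, and denote the resulting polynomials of the split data by $A^\eps$ and $B^\eps$. The polynomial $P = (\zeta - \tilde{a})(\zeta - \tilde{b}) q$ has degree $n+2$ and satisfies
$$
\frac{P P^*}{A^\eps B^\eps} = \frac{G}{1 + \rho}.
$$
The residues of $G$ at the two ends of each band are opposite. Hence $|P[a]| = |P[b]|$ for each band $[a,b]$, and we can choose the phases so that $P$ satisfies the band conditions at $x = t = 0$. Since $P(\tilde{b}) = 0$, the determinant $f$ vanishes at $x = t = 0$. A common shift of all spectral points preserves this property. We shift them by $b_0^\eps - \tilde{b} = \cO(\eps^2)$ in order to restore $b_0^\eps \in \kappa \Z$. The result is split data of the kind allowed in Section \ref{sec-split}, for which $t = 0$ is not regular.

The phases are unchanged when $\pi$ is added to both $\gamma$ and $\vartheta$. By (\ref{drift}), we can therefore assume that $\vartheta(t_0) = \vartheta_0$ for some $t_0 \in (-\pi/(2k\eps),0]$. By Proposition \ref{prop-split}, $U^\eps(\cdot,t_0)$ is at a distance $\cO(\eps)$ from a point of $\cT$, and all times in $[t_0, t_0 + t_1/\eps]$ are regular for some $t_1 > 0$ independent of $\eps$. The first time $t_* > t_0$ which is not regular thus belongs to $(t_0 + t_1/\eps, 0]$. By Proposition \ref{prop-sol}, the solution blows up as $t \to t_*$. Translations in $x$ and $t$ and a phase rotation give $u^\eps$.

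For the wave (\ref{zero}), we use the data $n = 0$, $a_0 = \alpha = 0$, and $b_0 = \beta = k$. The limiting system is uniquely solvable for all $\vartheta \notin \pi \Z$, and its solution is
\begin{equation}
\label{V}
V = \frac{i \sqrt{k} \, \sin \vartheta \; e^{i (kx + \gamma + \theta')}}{1 + \cos \vartheta \; e^{i (kx + \gamma)}}.
\end{equation}
If $\cos \vartheta = r$, this is the profile (\ref{zero}) up to a translation and a phase rotation. The previous paragraph then applies with $\arccos r$ in place of $\vartheta_0$.
\end{proof}

\begin{remark}
Without the adjustment by $\cO(\eps^2)$, the split data for the plane wave in the last paragraph are regular. Indeed, (\ref{pf}) would require $Q$ to be a linear combination of $Q_+$ and $Q_-$, which is false. By (\ref{drift}) and (\ref{V}), the corresponding global solution returns to an $\cO(\eps)$-neighborhood of the orbit of the plane wave at time intervals $\pi/(2k\eps)$. Between the returns, its maximal intensity is close to $k (1 + |\cos \vartheta|)/(1 - |\cos \vartheta|)$ for each fixed $\vartheta \notin \pi\Z$, so the peaks become arbitrarily high as $\eps \to 0$. These recurrent peaks resemble rogue waves. Since the four ladders (\ref{split}) are disjoint in this case, the solution is itself orbitally stable by Theorem \ref{th-stab}.
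\end{remark}

We can now state the criterion for all traveling waves considered in \cite{CP}.

\begin{corollary}
\label{cor-main}
Let $s > \frac12$. A regular multi-periodic wave is orbitally stable in $\Hs(0,T)$ if and only if all eigenvalues of its Lax operator in $L^2_{\rm per}(0,T)$ are simple. For every period $T$ of the wave, the following holds.
\begin{itemize}
\item[(a)] If $\sigma = +1$, the constant background and all periodic and multi-periodic waves defined by (\ref{sys}) are stable.
\item[(b)] If $\sigma = -1$, the background $u = 1$ is stable if and only if $T \notin 2 \pi \N$.
\item[(c)] If $\sigma = -1$, the wave (\ref{tw})--(\ref{dict}) is stable if and only if $T \notin 2 \pi \N$ and
$$
\left\{ \begin{array}{ll}
(c_1 + k_1) T \notin 4 \pi \Z \quad & \mbox{for } c_1 > k_1 + 2, \\
(c_1 + k_1 - 2) T \notin 4 \pi \Z \quad & \mbox{for } c_1 < -k_1.
\end{array} \right.
$$
\item[(d)] If $\sigma = -1$, the wave (\ref{zero}) on the zero background is unstable.
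\end{itemize}
In each unstable case of (b)--(d), the wave is a limit of initial data for which the solution blows up in finite time.
\end{corollary}

\begin{proof}
The criterion follows from Proposition \ref{prop-lax} and Theorems \ref{th-stab} and \ref{th-unst}. Part (a) follows from Propositions \ref{prop-reg} and \ref{prop-lax}. In (b) and (c), we have $a_0 = -1$ and $b_0 = 0$, so $\Sigma_-$ meets $\Sigma_+$ if and only if $1 \in \kappa \N$. If $c_1 > k_1 + 2$, then $b_1 < -1$. In this case, $\Sigma_1$ does not meet $\Sigma_+$, and it meets $\Sigma_-$ if and only if $a_1 \in \kappa \Z$. If $c_1 < -k_1$, then $a_1 > 0$. In this case, $\Sigma_1$ does not meet $\Sigma_-$, and it meets $\Sigma_+$ if and only if $a_1 + 1 \in \kappa \Z$. Part (d) and the last claim follow from Theorem \ref{th-blow}.
\end{proof}

\section{Conclusion}
\label{sec-6}

The orbital stability of regular multi-periodic waves in the nonlocal derivative NLS equation is decided by the multiplicity of the eigenvalues of the Lax operator on the full space of periodic functions. Simple eigenvalues make a conserved functional coercive near the wave. A multiple eigenvalue can be split, and the resulting slow drift destroys the wave on the time scale $1/\eps$. For traveling waves, the drift can end in blow-up, although the linearized equation has no unstable spectrum. The names ``defocusing'' and ``focusing'' thus reflect a difference which appears at the nonlinear level.

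The following questions are not answered here.

\begin{enumerate}
\item The constants in Theorem \ref{th-stab} depend on $T$. Are the defocusing periodic waves, and the breathers constructed on them in \cite{CP}, nonlinearly stable under localized perturbations on the line?

\item Theorem \ref{th-unst} gives instability of every resonant regular wave, but Theorem \ref{th-blow} gives blow-up only for traveling waves. Is every resonant wave with $n \geq 2$ a limit of blow-up data?

\item Does the stability criterion hold for $0 \leq s \leq \frac12$, in particular in the scaling-critical space $L^2_{\rm per}$?
\end{enumerate}

\end{document}
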